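\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{Clairvoyant Multiplicative Weights Update:\\ A Short Proof from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Piliouras, Sim and Skoulakis introduced an uncoupled learning dynamic for general games, Clairvoyant Multiplicative Weights Update (CMWU). They proved that with $n$ agents, $m$ actions and payoffs in $[0,V]$, every agent has regret at most $12nV\log m$ along a $\log T$-sparse subsequence of the $T$ rounds. Averaging that subsequence gives an $O(nV\log m\log T/T)$-approximate \textit{Coarse Correlated Equilibrium}. We give a short, self-contained proof of this theorem, for the same algorithm and parameters, from the inequality $p-q\le p\ln(p/q)$. Summed over the actions of one agent, the inequality bounds her regret. Summed over joint actions, it shows that the update contracts the total variation distance between \textit{joint} distributions of play. The proof uses no derivatives, regularizers or Pinsker inequality, and it never bounds the distance between product distributions by the distances between their factors.
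\end{abstract}

\section{Introduction}

Agents who play a game repeatedly can reach a \textit{Coarse Correlated Equilibrium} (CCE) with very little information. In an \textit{uncoupled online learning dynamic}, each agent announces a mixed strategy, observes the expected payoff of each of her own actions, and chooses her next strategy from these observations alone. If all regrets are small, the average play is an approximate CCE. As a function of the horizon $T$, the error is $O(T^{-1/2})$ for Multiplicative Weights Update (MWU)~\cite{CL06}. For optimistic MWU it was lowered to $O(T^{-3/4})$~\cite{SALS15} and later to $O(\log^4T/T)$~\cite{DFG21}.

Piliouras, Sim and Skoulakis~\cite{PSS22} reached $O(\log T/T)$ by averaging only one round in every $\lceil\log T\rceil$. These rounds are called \textit{anchors}. In their CMWU dynamics, the agents spend the other rounds approximating an implicit MWU step, one that responds to the payoffs it will itself produce. Their main result \cite[Theorem~4.1]{PSS22} bounds each agent's regret over the anchors by $12nV\log m$.

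\medskip
\noindent\textbf{Earlier Proofs}

We know of two analyses of CMWU. The first is the original one. The second is due to Farina, Kroer, Lee and Luo~\cite{FKLL22}, who identified CMWU with the conceptual prox method of Nemirovski~\cite{N04} and extended it to convex games. Cevher et al.~\cite{CPSS23} give a Euclidean counterpart for min-max problems. Both analyses show that the inner iteration is a contraction and then telescope a regret bound. Both measure distance agent by agent, so the contraction needs two separate Lipschitz estimates: one from payoffs to strategies, and a multilinear one from strategies back to payoffs. The regret bound then needs a further tool, the description of MWU as the solution of a regularized optimization problem.

\medskip
\noindent\textbf{Our Contribution and Results}

We keep the plan of contracting and then telescoping, which belongs to \cite{N04,PSS22}, and carry it out with the single inequality
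\begin{equation}\label{eq:star}\tag{$\star$}
p-q\;\le\;p\ln(p/q)\qquad\text{for all real }p,q>0 .
\end{equation}
This is $\ln r\le r-1$ at $r=q/p$.
\begin{itemize}
\item We prove the main theorem of \cite{PSS22} in full, with $7$ in place of the constant $12$ (Theorem~\ref{t:main}).
\item The argument consists of Lemmas~\ref{l:regret} and~\ref{l:contraction}, each of which is one application of \eqref{eq:star}, and a sum over the anchors. It invokes no outside result.
\end{itemize}
Table~\ref{table:proofs} lists the tools that each proof requires.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\caption{Ingredients of the analyses of CMWU. A dagger marks a fact that the analysis takes from the literature or states without proof.}
\label{table:proofs}
\begin{tabular}{@{}L{2.7cm}L{6.9cm}L{5.7cm}@{}}
\toprule
\textbf{Analysis}&\textbf{Contraction}&\textbf{Regret}\\ \midrule
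Piliouras et al.~\cite{PSS22}&
Jacobian of the MWU map; integration along a segment; subadditivity of total variation over products$^\dagger$&
MWU as a regularized leader$^\dagger$; be-the-leader induction$^\dagger$\\ \midrule
Farina et al.~\cite{FKLL22}&
Strong convexity of entropy (Pinsker)$^\dagger$; Lipschitz bound for prox operators$^\dagger$; Lipschitz bound for payoffs in a product norm$^\dagger$&
MWU as a prox step$^\dagger$; its optimality condition$^\dagger$; Bregman three-point inequality\\ \midrule
This paper&
\eqref{eq:star} summed over joint actions&
\eqref{eq:star} summed over one agent's actions\\ \bottomrule
\end{tabular}
\end{table}

\begin{remark}
Recent work obtains constant regret on the whole trajectory for other dynamics \cite{LFO26,ALM26,SP26}, down to $O(\sqrt nV\log m)$ in~\cite{SP26}. Optimistic MWU is now known to have regret $O(\sqrt nV\log m\log T)$~\cite{Ha26}. These results give better rates of convergence to CCE. They do not cover CMWU, and their proofs are considerably longer.
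\end{remark}

\noindent\textbf{The Philosophy and Design of the Proof}

We regard the $n$ updates as a single update of the joint distribution of play. This distribution is a Gibbs distribution whose exponent, $\eta\sum_iu_i(s_i;x_{-i})$, is a multiple of the function of Nikaid\^o and Isoda~\cite{NI55}. Every payoff is an expectation under the joint distribution, so payoffs are Lipschitz in its total variation distance by definition. This removes the multilinear estimate.

The difficulty in the other Lipschitz estimate comes from the normalizing constants. The joint distribution has just one such constant, and total variation is symmetric. When comparing two updates we may therefore order them so that the constants contribute with a favorable sign, and then drop the constants.

We claim no novelty for the underlying facts. Bounds on the distance between Gibbs distributions in terms of their exponents are classical; see Simon~\cite{S79}, and Cohen and Fausti~\cite{CF23} for a sharp form. Pointwise comparison of such distributions is familiar from the exponential mechanism~\cite{MT07}. Lemma~\ref{l:regret} is a directly verified entropic case of the standard proximal inequality \cite{CT93,FKLL22}. The contribution is the shorter route that opens when the comparison is made on the joint action space.

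\section{Preliminaries \& Model}

\subsection{Normal Form Games}

There are $n$ agents. Agent $i$ has a set $\cS_i$ of at most $m$ actions and a payoff function $u_i:\cS\to[0,V]$, where $\cS=\prod_i\cS_i$ and $V>0$. Her mixed strategies form the simplex $\cX_i$. A profile $x\in\cX=\prod_i\cX_i$ induces the distribution $\mu_x(s)=\prod_ix_{is_i}$ on $\cS$, and it is \textit{fully mixed} if all its entries are positive. The payoff vector $v_i(x)$ and the expected payoff $u_i(x)$ are given by
\[
v_{ia}(x)=\E_{s\sim\mu_x}[u_i(a;s_{-i})]\quad(a\in\cS_i),
\qquad
u_i(x)=\E_{s\sim\mu_x}[u_i(s)]=\langle v_i(x),x_i\rangle .
\]
The vector $v_i(x)$ depends only on the strategies $x_{-i}$ of the other agents.

\begin{definition}
The distance between $x,y\in\cX$ is the total variation distance between their joint distributions,
\[
d(x,y):=\sum_{s\in\cS}\max\{\mu_x(s)-\mu_y(s),\,0\}.
\]
\end{definition}

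Clearly $d\le1$, and $d$ is symmetric because the differences $\mu_x(s)-\mu_y(s)$ sum to zero. Discarding the negative terms of $\sum_sf(s)(\mu_x(s)-\mu_y(s))$ gives
\begin{equation}\label{eq:tv}
\E_{\mu_x}[f]-\E_{\mu_y}[f]\;\le\;V\,d(x,y)\qquad\text{for every }f:\cS\to[0,V].
\end{equation}

\subsection{Uncoupled Online Learning Dynamics in Games}

In round $t$ agent $i$ plays $x_i^t$ and then observes $v_i(x^t)$ and nothing else.

\begin{definition}[Regret]
The regret of agent $i$ over a finite set $A$ of rounds is
\[
R_i(A):=\max_{x_i\in\cX_i}\sum_{t\in A}\langle v_i(x^t),x_i-x_i^t\rangle
=\max_{a\in\cS_i}\sum_{t\in A}\bigl(v_{ia}(x^t)-u_i(x^t)\bigr).
\]
\end{definition}

\begin{definition}
A distribution $\mu$ on $\cS$ is an \textit{$\epsilon$-approximate CCE} if $\E_{s\sim\mu}[u_i(a;s_{-i})-u_i(s)]\le\epsilon$ for every agent $i$ and every $a\in\cS_i$.
\end{definition}

For $\hat\mu=\frac1{|A|}\sum_{t\in A}\mu_{x^t}$, linearity of expectation gives the usual link between the two notions:
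\begin{equation}\label{eq:cce}
\max_{a\in\cS_i}\E_{s\sim\hat\mu}[u_i(a;s_{-i})-u_i(s)]=R_i(A)/|A| .
\end{equation}

\section{Clairvoyant MWU}

Fix a step-size $\eta>0$ and a fully mixed profile $z$. For $x\in\cX$, let $G_z(x)$ be the profile obtained when every agent takes one MWU step from $z$ using the payoffs at $x$:
\begin{equation}\label{eq:G}\tag{MWU}
G_z(x)_{ia}:=\frac{z_{ia}\,e^{\eta v_{ia}(x)}}{N_i(x)},
\qquad
N_i(x):=\sum_{b\in\cS_i}z_{ib}\,e^{\eta v_{ib}(x)} .
\end{equation}
This profile is again fully mixed. The clairvoyant update of~\cite{PSS22} moves from $z$ to a fixed point of $G_z$. The first lemma bounds the regret of a round played at an arbitrary $x$ by a term that will telescope, plus a term that vanishes at a fixed point.

\begin{lemma}\label{l:regret}
Let $x\in\cX$ and $z^+=G_z(x)$. For every agent $i$ and every $a\in\cS_i$,
\[
v_{ia}(x)-u_i(x)\;\le\;\frac1\eta\ln\frac{z^+_{ia}}{z_{ia}}+V\,d(x,z^+).
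\]
\end{lemma}

\begin{proof}
Write $v=v_i(x)$ and $\ell_b=\ln(z^+_{ib}/z_{ib})=\eta v_b-\ln N_i(x)$. Summing \eqref{eq:star} over $\cS_i$ gives $\langle\ell,z_i^+\rangle\ge\sum_b(z^+_{ib}-z_{ib})=0$. Hence
\[
\eta\bigl(v_a-\langle v,z_i^+\rangle\bigr)=\ell_a-\langle\ell,z_i^+\rangle\le\ell_a .
\]
Divide by $\eta$ and add $\langle v,z_i^+\rangle-\langle v,x_i\rangle\le V\,d(x,z^+)$, which is \eqref{eq:tv} for $f(s)=v_{s_i}$.
\end{proof}

\subsection{Map Contraction via the Joint Distribution}

\begin{lemma}\label{l:contraction}
For all $x,y\in\cX$,
\[
d\bigl(G_z(x),G_z(y)\bigr)\;\le\;\eta nV\,d(x,y).
\]
\end{lemma}

\begin{proof}
Let $p=\mu_{G_z(x)}$, $q=\mu_{G_z(y)}$ and $N=\prod_iN_i$. Both sides of the claim are symmetric in $x$ and $y$, so we may assume $N(x)\ge N(y)$. Then for every $s\in\cS$,
\[
\ln\frac{p(s)}{q(s)}
=\eta\sum_{i=1}^n\bigl(v_{is_i}(x)-v_{is_i}(y)\bigr)-\ln\frac{N(x)}{N(y)}
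\;\le\;\eta nV\,d(x,y),
\]
where \eqref{eq:tv} bounds each of the $n$ differences. By \eqref{eq:star}, $p(s)-q(s)\le p(s)\cdot\eta nV\,d(x,y)$. Sum this over the $s$ with $p(s)>q(s)$.
\end{proof}

\section{Uncoupled Clairvoyant MWU Online Learning Dynamics}

Algorithm~\ref{alg:CMWU} is the dynamic of \cite{PSS22}. Agent $i$ plays $x_i^t$ and keeps an auxiliary strategy $z_i^t$, which is always fully mixed and changes only at the anchors
\[
A:=\{0,k,2k,\dots,kT'\},\qquad T':=\lfloor (T-1)/k\rfloor .
\]

\begin{algorithm}[h]
\caption{CMWU dynamics for agent $i$, with step-size $\eta$ and period $k$ \cite{PSS22}}\label{alg:CMWU}
\begin{algorithmic}[1]
\State Let $x_i^{-1}$ and $z_i^{-1}$ be uniform on $\cS_i$.
\For{$t=0,\dots,T-1$}
  \If{$k$ divides $t$}
    \State Play $x_i^t=x_i^{t-1}$ and observe $v_i(x^t)$.
    \State Set $z_{ia}^t\propto z_{ia}^{t-1}e^{\eta v_{ia}(x^t)}$. \Comment{$z^t=G_{z^{t-1}}(x^t)$}
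  \Else
    \State Set $z_i^t=z_i^{t-1}$.
    \State Play $x_{ia}^t\propto z_{ia}^{t}e^{\eta v_{ia}(x^{t-1})}$ and observe $v_i(x^t)$. \Comment{$x^t=G_{z^{t}}(x^{t-1})$}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[{cf.\ \cite[Theorem~4.1]{PSS22}}]\label{t:main}
Let $T\ge2$, and let every agent run Algorithm~\ref{alg:CMWU} with $\eta=1/(2nV)$ and $k=\lceil\log_2T\rceil$. Then for every agent $i$,
\[
R_i(A)=\max_{x_i\in\cX_i}\sum_{\tau=0}^{T'}\bigl\langle v_i(x^{k\tau}),\,x_i-x_i^{k\tau}\bigr\rangle\;\le\;7nV\ln m .
\]
Consequently $\hat\mu=\frac1{T'+1}\sum_{\tau=0}^{T'}\mu_{x^{k\tau}}$ is a $\bigl(7nV\ln m\,\lceil\log_2T\rceil/T\bigr)$-approximate CCE.
\end{theorem}

\begin{proof}
Let $t\ge k$ be an anchor and put $G=G_{z^{t-k}}$. Since $z^{t-k}=\dots=z^{t-1}$, the algorithm gives
\[
x^t=x^{t-1}=G^{k-1}(x^{t-k})
\qquad\text{and}\qquad
z^t=G(x^t)=G^{k-1}\bigl(G(x^{t-k})\bigr).
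\]
By Lemma~\ref{l:contraction}, each application of $G$ at least halves distances, and all distances are at most~$1$. So $d(x^t,z^t)\le2^{1-k}\le2/T$. The anchor $t=0$ contributes at most $1$, and therefore $\sum_{t\in A}d(x^t,z^t)\le3$.

Now fix $a\in\cS_i$ and apply Lemma~\ref{l:regret} to $z^t=G_{z^{t-1}}(x^t)$ at every anchor. The logarithms telescope because $z$ changes only at anchors:
\begin{equation}\label{eq:sum}
\sum_{t\in A}\bigl(v_{ia}(x^t)-u_i(x^t)\bigr)
\;\le\;\frac1\eta\ln\frac{z^{kT'}_{ia}}{z^{-1}_{ia}}+V\sum_{t\in A}d(x^t,z^t)
\;\le\;\frac{\ln m}{\eta}+V\sum_{t\in A}d(x^t,z^t).
\end{equation}
Thus $R_i(A)\le2nV\ln m+3V$. For $m\ge2$ this is at most $7nV\ln m$, since $3<5\ln2$. For $m=1$ the regret is zero. The last claim follows from \eqref{eq:cce} and $|A|=T'+1\ge T/k$.
\end{proof}

\begin{remark}\label{r:conventions}
We divide by $T'+1$, where \cite{PSS22} writes $T'$, so that $\hat\mu$ has total mass one. The statement in \cite{PSS22} leaves the base of $\log T$ implicit. Its proof uses $2^k\ge T$, so we have taken base~$2$. Appendix~\ref{app:sharper}, which is not needed above, shows that the bound $12nV\ln m$ also holds for $k=\lceil\ln T\rceil$, and that a larger step-size replaces $n$ by $\sqrt n$.
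\end{remark}

\section{Conclusion}

The guarantee for CMWU follows from two summations of $p-q\le p\ln(p/q)$, once distance is measured between joint distributions of play. In that distance the payoffs need no separate smoothness estimate, and symmetry disposes of the normalizing constant. The only property of the game that the proof uses is that every payoff is the expectation of a function with values in $[0,V]$.

\appendix
\section*{Appendix}

\section{A Sharper Contraction Constant}\label{app:sharper}

Lemma~\ref{l:contraction} adds up $n$ differences in the worst case. At the cost of one derivative, we can use the independence of the agents' actions instead. The interpolation below is the classical one for Gibbs distributions~\cite{S79}, and the covariance estimate is essentially the first-order case of the derivative bounds of Ha~\cite{Ha26}. Soleymani and Piliouras~\cite{SP26} obtain a similar gain through the Hellinger distance.

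\begin{lemma}\label{l:sharper}
For all $x,y\in\cX$, $\;d\bigl(G_z(x),G_z(y)\bigr)\le\frac12\eta\sqrt n\,V\,d(x,y)$.
\end{lemma}

\begin{proof}
Let $p=\mu_{G_z(x)}$, $q=\mu_{G_z(y)}$ and $B=\{s:p(s)>q(s)\}$, so that the left side is $p(B)-q(B)$. Put $h(s)=\sum_i\eta\bigl(v_{is_i}(x)-v_{is_i}(y)\bigr)$. The distributions $p_\theta\propto q\,e^{\theta h}$ are product distributions with $p_0=q$ and $p_1=p$. Under $p_\theta$ the $n$ summands of $h$ are independent, and by \eqref{eq:tv} each has absolute value at most $\eta V d(x,y)$. By the Cauchy--Schwarz inequality,
\[
\frac{\mathrm d}{\mathrm d\theta}\,p_\theta(B)=\mathrm{Cov}_{p_\theta}(\mathbf 1_B,h)
\le\tfrac12\sqrt{\mathrm{Var}_{p_\theta}(h)}
\le\tfrac12\eta\sqrt n\,V\,d(x,y).
\]
Integrate over $\theta\in[0,1]$.
\end{proof}

\begin{corollary}\label{c:sharper}
Let $T\ge2$. If every agent runs Algorithm~\ref{alg:CMWU} with $\eta\le1/(2\sqrt nV)$ and $k\ge\ln T$, then $R_i(A)\le(\ln m)/\eta+4V$ for every $i$.
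\end{corollary}

\begin{proof}
The contraction factor is now at most $1/4$. As in Theorem~\ref{t:main}, $d(x^t,z^t)\le4^{1-k}\le e^{1-k}\le e/T$ at every anchor $t\ge k$. The distances in \eqref{eq:sum} therefore sum to at most $1+e<4$.
\end{proof}

For $\eta=1/(2nV)$, $k=\lceil\ln T\rceil$ and $m\ge2$, the bound is at most $8nV\ln m$, since $4<6\ln2$. For $\eta=1/(2\sqrt nV)$ it is $2\sqrt nV\ln m+4V$. This proves both claims of Remark~\ref{r:conventions}.

\begin{remark}
The $\sqrt n$ dependence for CMWU was first stated by Farina et al. They rely on the assertion \cite[Section~2.3]{FKLL22} that $x\mapsto(v_i(x))_i$ is $\sqrt nV$-Lipschitz from the norm $(\sum_i\|x_i\|_1^2)^{1/2}$ to the norm $(\sum_i\|v_i\|_\infty^2)^{1/2}$. That assertion fails for $n\ge6$. Give every agent two actions, with payoff $V$ if all agents choose their first action and $0$ otherwise. Let each agent play her first action with probability $1$ in $x$ and $1-\epsilon$ in $y$. The profiles are at distance $2\epsilon\sqrt n$, and the payoff vectors are at distance $\sqrt nV\bigl(1-(1-\epsilon)^{n-1}\bigr)$. As $\epsilon\to0$, the ratio of the second distance to the first tends to $(n-1)V/2>\sqrt nV$. Corollary~\ref{c:sharper} shows that the $\sqrt n$ dependence they stated is nevertheless correct.
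\end{remark}

\end{document}
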